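\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{propo}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{{\bf F}_2}
\newcommand{\circl}{{\bf S}^{1}}
\newcommand{\cotM}{T^{\ast}M}
\newcommand{\calM}{{\cal M}}
\newcommand{\calB}{{\cal B}}
\newcommand{\calS}{{\cal S}}
\newcommand{\pf}{\noindent\underline{Proof}\par\nopagebreak}
\newcommand{\fin}{\hfill$\diamond$\par\medskip}

\begin{document}

\begin{center}
{\large\bf HOLOMORPHIC DISCS AND EXACT LAGRANGIANS\\
IN COTANGENT BUNDLES OF MAPPING TORI}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.2in}

\noindent{\bf Abstract\,:} Let $M$ be a closed manifold which fibers over the circle and let $L\subset\cotM$ be a closed exact Lagrangian. M.~Damian proved that $\pi_1(L)$ has deficiency at most one and admits no non-trivial free splitting. We give a short proof of this theorem. It uses one family of holomorphic discs, for one explicit almost complex structure. No Floer complex, gluing theorem or Novikov ring is needed.

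\section{Introduction}

Throughout the paper $M$ is a closed connected $n$-manifold, $\lambda$ is the Liouville form of $\cotM$ and $\omega=d\lambda$. We consider a closed connected Lagrangian submanifold $L\subset\cotM$ on which $\lambda$ is exact.

V.I.~Arnold \cite{Arn} asked whether $L$ must be Hamiltonian isotopic to the zero section. A counterexample in high dimension was recently announced \cite{OAI}. The topology of $L$ is nevertheless very restricted:

\medskip
\noindent{\bf Theorem 0} {\it The projection $L\to M$ has the following properties.\\
a) The image of $\pi_1(L)$ has finite index in $\pi_1(M)$.\\
b) It is a homotopy equivalence, and even a simple one.}
\medskip

Part a is due to F.~Lalonde and J.-C.~Sikorav \cite{LS}. After work of K.~Fukaya, P.~Seidel and I.~Smith \cite{FSS} and of D.~Nadler \cite{Nad}, the homotopy equivalence was obtained by M.~Abouzaid \cite{Ab} and T.~Kragh \cite{Kr}. They showed in \cite{AK} that it is simple. S.~Guillermou \cite{Gui} proved the homotopy equivalence again with microlocal sheaves. We use no part of Theorem 0.

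Our subject is the following theorem of M.~Damian \cite[Theorem 1.1]{Da}. It is stated there for $n\geq3$, a restriction which we do not need.

\begin{theo}\label{main}
Assume that $M$ fibers over $\circl$. Then:\\
a) Every presentation of $\pi_1(L)$ with $p$ generators and $q$ relations satisfies $p-q\leq1$.\\
b) If $\pi_1(L)\approx G_1\ast G_2$, then $G_1$ or $G_2$ is trivial.
\end{theo}

Damian constructs a Floer complex over a Novikov ring, proves its invariance, and identifies its homology with the Novikov homology of $L$ by deforming the flux. A.~Gadbled \cite{Ga} extended this method to monotone Lagrangians. One can also deduce \ref{main} from Theorem 0.b, whose proofs rest on wrapped Fukaya categories and parametrized spectra, or on sheaf quantization. The proof below takes from the theory of holomorphic curves only elliptic regularity, convergence under a gradient bound, and the index formula on the disc. These are stated in \S3.1.

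\subsection{Idea of the proof}

Let $\alpha$ be the pull-back of the angular form of $\circl=\R/\Z$ to $M$. Its pull-backs to $\cotM$, to $L$ and to the coverings of $L$ are also denoted by $\alpha$. Put $L_c=L+c\alpha$ for $c\in\R$. Since $\alpha$ has no zero on $M$, we may multiply it by a large integer and assume that
$$L_0\cap L_1=\emptyset .$$
This displacement is also the starting point of \cite{Da}.

If the restriction of $\alpha$ to $L$ had no zero, a flow would move all the points of $L$ as far as we like in the direction of $\alpha$. We shall find a substitute for this flow. Call {\it push of size $T$} a closed $n$-manifold $N$, possibly disconnected or non-orientable, with a homotopy $e_\tau:N\to L$, $\tau\in[0,1]$, such that
\begin{itemize}
\item $e_0$ is smooth and has degree one modulo $2$;
\item for every $x\in N$, the integral of $\alpha$ along $\tau\mapsto e_\tau(x)$ exceeds $T$.
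\end{itemize}

\begin{theo}\label{push}
There are pushes of every size $T>0$.
\end{theo}

To prove this, we take holomorphic discs whose lower boundary lies on $L_0$ and whose upper boundary lies on $L_1$, except for two transition arcs of length about $1/R$ next to $\pm1$. The area of such a disc is at least a constant times $\log R$, because $L_0$ and $L_1$ are disjoint. Up to a bounded error, this area is also the integral of $\alpha$ along the lower boundary. So, for large $R$, the lower boundaries form a push. The degree is computed at $R=0$, where the discs are constant.

Now consider a covering of $L$ on which $\alpha$ is exact. A push carries any loop, up to homology modulo $2$, out of any compact set. Hence compactly supported cocycles vanish on loops. If \ref{main} failed, one could write down a cocycle which does not.

Deforming from the constant discs is M.~Gromov's method \cite{Gr}, and its use to control an evaluation map goes back to H.~Hofer \cite{Ho}. Closest to our \S4.1 is the work of N.~Porcelli \cite{Po}, inspired by \cite{HLL}. There, discs with moving boundary conditions give a cobordism to the constant discs in the Hamiltonian setting. Avoiding generic almost complex structures is also a known device, see \cite{Ho,HP}. In Section 3 we use the length--area method of L.~Ahlfors \cite{Ahl} and the rescaling argument of R.~Brody \cite{Br}. Lemma \ref{group} is a cohomological variant of \cite[Proposition 2.3]{Da}. Our contribution is the estimate \ref{drift} for a non-Hamiltonian displacement, and the observation that pushes can replace Floer--Novikov theory.

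Section 2 contains the topology and Section 3 the estimates. Theorems \ref{push} and \ref{main} are proved in Section 4. We end by recovering Damian's vanishing theorem for Novikov homology, which is not needed for \ref{main}.

\section{Cocycles and coverings}

Homology and cohomology have coefficients in $\F=\Z/2$. Let $G=\pi_1(L)$ and let $u:G\to\Z$ be given by integrating $\alpha$. For a subgroup $H\subset G$, denote by $L_H$ the associated covering. We fix a triangulation of $L$ and lift it to the coverings.

\subsection{Construction of cocycles}

Let $V=\F[G/H]$ be the vector space with basis $G/H$, on which $G$ acts from the left. Write ${\bf 1}\in V$ for the coset $H$, and $\varepsilon:V\to\F$ for the coefficient of ${\bf 1}$. A {\it crossed homomorphism} is a map $\varphi:G\to V$ such that
$$\varphi(gg')=\varphi(g)+g\varphi(g').$$
Equivalently, $g\mapsto(\varphi(g),g)$ is a homomorphism to $V\rtimes G$. So crossed homomorphisms can be defined by generators and relations.

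\begin{lem}\label{group}
Suppose that $u\neq0$ and that $G$ violates \ref{main}.a or \ref{main}.b. Then there are a subgroup $H\subset\ker u$, a crossed homomorphism $\varphi:G\to\F[G/H]$ and an element $h\in H$ with $\varepsilon(\varphi(h))=1$.
\end{lem}

\pf
a) Suppose that $G$ has a presentation with $p-q\geq2$. Take $H=\ker u$, so that $G/H$ is infinite cyclic and $V$ is the ring $\F[t,t^{-1}]$. A crossed homomorphism is given by its $p$ values on the generators, subject to $q$ equations which are linear over $V$. Thus the crossed homomorphisms form a $V$-module of rank at least $2$. Those which vanish on $H$ factor through $G/H$ and are determined by their value at $t$, so they form a submodule of rank at most $1$. Hence $\varphi(h)\neq0$ for some $\varphi$ and some $h\in H$. Multiplying $\varphi$ by a power of $t$, we obtain $\varepsilon(\varphi(h))=1$.

\medskip\noindent
b) Suppose that $G=G_1\ast G_2$, with $1\neq a\in G_1$ and $1\neq b\in G_2$. Let $H\subset\ker u$ be generated by $h=aba^{-1}b^{-1}$. Define $\varphi(g)={\bf 1}+g{\bf 1}$ on $G_1$ and $\varphi=0$ on $G_2$. Then
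$$\varphi(h)=\varphi(a)+ab\,\varphi(a^{-1})={\bf 1}+a{\bf 1}+ab{\bf 1}+aba^{-1}{\bf 1}.$$
The non-trivial powers of $h$ are reduced words of length at least four. So none of $a$, $ab$, $aba^{-1}$ belongs to $H$, and $\varepsilon(\varphi(h))=1$.
\fin

\begin{lem}\label{cocycle}
For $H,\varphi,h$ as in \ref{group}, there is a finitely supported simplicial $1$-cocycle on $L_H$ which takes the value $1$ on some loop.
\end{lem}

\pf
Choose a maximal tree in the $1$-skeleton of $L$. Each oriented edge $\sigma$ then defines an element $g_\sigma\in G$. The sheets of $L_H$ over the tree are indexed by the cosets $Hx$, and the lift of $\sigma$ which starts on $Hx$ ends on $Hxg_\sigma$. Let $\xi$ take the value $\varepsilon(x\varphi(g_\sigma))$ on this lift. This is the coefficient of $x^{-1}H$ in $\varphi(g_\sigma)$. It depends only on $Hx$, and it vanishes for all but finitely many $Hx$.

Consider an edge path in $L$ along which the product of the $g_\sigma$ is $g$. The sum of $\xi$ along its lift starting on $Hx$ is $\varepsilon(x\varphi(g))$. Since $\varphi(1)=0$, the cochain $\xi$ does not depend on the orientation of the edges and vanishes on the boundary of every triangle. Its value on a loop representing $h$ is $\varepsilon(\varphi(h))=1$.
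\fin

\subsection{Pushing loops}

\begin{propo}\label{loops}
Suppose that there are pushes of every size. Then $u\neq0$ and, for every $H\subset\ker u$, each finitely supported $1$-cocycle $\xi$ on $L_H$ vanishes on all loops.
\end{propo}

\pf
If $u=0$, then $\alpha$ is exact on $L$ and its integrals along paths are bounded. This is impossible, since a map of odd degree has non-empty domain.

On $L_H$ we have $\alpha=dF$ for some function $F$. The class of $\xi$ vanishes outside a compact set, hence on $\{F>m\}$ for some $m\in\R$. Let $\gamma:\circl\to L_H$ be a loop and let $\bar\gamma$ be its projection to $L$. Choose $T>0$ with $F\circ\gamma+T>m$, and a push $(N,e_\tau)$ of size $T$. After a small perturbation of $\gamma$, which preserves this inequality, $\bar\gamma$ is smooth and transverse to $e_0$. Then
$$Q=\{(\theta,x)\in\circl\times N\ |\ \bar\gamma(\theta)=e_0(x)\}$$
is a closed $1$-manifold. If $\theta$ is a regular value of $Q\to\circl$, transversality shows that $\bar\gamma(\theta)$ is a regular value of $e_0$. So $Q\to\circl$ has odd degree, and the cycle $\gamma_0:Q\to L_H$ given by $\gamma_0(\theta,x)=\gamma(\theta)$ is homologous to $\gamma$.

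Lift the homotopy $(\theta,x)\mapsto e_\tau(x)$ to a homotopy $\gamma_\tau:Q\to L_H$ starting at $\gamma_0$. We have $F\circ\gamma_1>F\circ\gamma_0+T>m$. Therefore the class of $\xi$ vanishes on $\gamma_1$, and hence on $\gamma$.
\fin

\section{The holomorphic discs}

\subsection{Preliminary results}

Fix a metric on $M$ and use its Levi-Civita connection to split the tangent bundle of $\cotM$. Let $J$ be the almost complex structure which sends a vertical vector $\eta$ to the horizontal lift of the vector dual to $\eta$. It is compatible with $\omega$, and we measure lengths with $\omega(\cdot,J\cdot)$. The function $\rho(x)=|x|^2/2$ on $\cotM$ satisfies $\lambda=-d\rho\circ J$. Thus, if $v$ is a $J$-holomorphic map of the variable $z=s+it$ and $|dv|=|\partial_sv|$, we have
\begin{equation}\label{area}
v^*\omega=|dv|^2\,ds\wedge dt=\Delta(\rho\circ v)\,ds\wedge dt .
\end{equation}

The domain $\Omega$ of $v$ will be $\C$, the closed upper half-plane $\C_+$, or the closed unit disc $D$. Given $z_0\in\Omega$, let $A(r)$ be the integral of $v^*\omega$ over $\Omega\cap\{|z-z_0|\leq r\}$. Let $\ell(r)$ be the length of the restriction of $v$ to $\Omega\cap\{|z-z_0|=r\}$. The Cauchy--Schwarz inequality gives
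\begin{equation}\label{length}
\ell(r)^2\leq2\pi r\,A'(r).
\end{equation}

We quote two standard facts from \cite[Theorems B.4.1, B.4.2 and C.1.10]{MS}.

\medskip\noindent
{\bf (E1)} {\it Consider pseudoholomorphic maps from $\Omega$ to a smooth almost complex manifold, which send $\partial\Omega$ to a fixed, properly embedded, totally real submanifold of half dimension. Such a map is smooth if it is of class $W^{1,4}$. A sequence of such maps has a $C^\infty_{loc}$-convergent subsequence if, on each compact subset of $\Omega$, its values stay in a compact set and its first derivatives are bounded. Here the maps may be defined on an exhaustion of $\Omega$, and the almost complex structures may form a $C^\infty_{loc}$-convergent sequence, the submanifold being totally real for all of them and for the limit.}

\medskip\noindent
{\bf (E2)} {\it A real linear Cauchy--Riemann operator on a complex bundle of rank $n$ over $D$, with a totally real boundary condition of Maslov index $\mu$, is Fredholm from $W^{3,2}$ to $W^{2,2}$ and has index $n+\mu$.}

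\medskip
Statement (E1) also covers $J$-holomorphic maps $v_k$ with moving boundary conditions $v_k(z)\in L_{b_k(z)}$, provided that the functions $b_k:\C\to\R$ converge in $C^\infty_{loc}$. Indeed, the graph $z\mapsto(z,v_k(z)-b_k(z)\alpha)$ has its boundary on the fixed submanifold $\partial\Omega\times L$ of $\C\times\cotM$. It is holomorphic for the pull-back of $i\oplus J$ by $(z,x)\mapsto(z,x+b_k(z)\alpha)$. These structures converge, and $\partial\Omega\times L$ is totally real for them and for their limit.

\begin{lem}\label{liouville}
A $J$-holomorphic map $v:\C\to\cotM$ or $v:(\C_+,\R)\to(\cotM,L_c)$ with relatively compact image is constant.
\end{lem}

\pf
Translation by $c\alpha$ pulls $\lambda-c\alpha$ back to $\lambda$, so $\lambda-c\alpha$ is exact on $L_c$. Subtracting an exact form, we obtain a primitive of $\omega$ whose restriction to $L_c$ is zero. (For a plane, simply take $\lambda$.) Its norm on the image of $v$ is bounded by some $K>0$. With $z_0=0$, Stokes' formula gives $A(r)\leq K\ell(r)$, so $A^2\leq2\pi K^2rA'$ by (\ref{length}). If $A(r_0)>0$, integration yields
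$$\frac1{A(r_0)}\geq\frac1{A(r_0)}-\frac1{A(r)}\geq\frac{\log(r/r_0)}{2\pi K^2}$$
for all $r>r_0$, which is absurd.
\fin

\subsection{The gradient bound}

Fix a smooth function $\beta:\R\to[0,1]$ equal to $0$ on $]-\infty,0]$ and to $1$ on $[1,+\infty[$. For $R\geq0$ put $b_R(z)=\beta(R\,{\rm Im}\,z)$ and
$$\calM_R=\{v:D\to\cotM\ |\ v\mbox{ is $J$-holomorphic, }\ v(z)\in L_{b_R(z)}\mbox{ for }z\in\partial D\}.$$
By (\ref{area}), $\rho\circ v$ is subharmonic. Its boundary values are bounded independently of $R$ and $v$. So {\it all these discs lie in one compact subset of $\cotM$.}

\begin{propo}\label{gradient}
There is a constant $C$ such that $|dv|\leq C(1+R)$ for all $R\geq0$ and $v\in\calM_R$.
\end{propo}

\pf
Otherwise there are $v_k\in\calM_{R_k}$ and $z_k\in D$ such that $m_k=\max|dv_k|=|dv_k(z_k)|$ satisfies $m_k/(1+R_k)\to\infty$. After passing to a subsequence, we are in one of two cases.

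\medskip\noindent
$1^\circ$ $m_k(1-|z_k|)\to\infty$. The maps $\zeta\mapsto v_k(z_k+\zeta/m_k)$ are defined on discs which exhaust $\C$. Their derivatives have norm at most $1$, with equality at $0$. By (E1), a subsequence converges to a non-constant holomorphic plane with relatively compact image. This contradicts \ref{liouville}.

\medskip\noindent
$2^\circ$ $m_k(1-|z_k|)$ is bounded. Then $|z_k|\to1$. The function
$$\psi_k(\zeta)=\frac{z_k}{|z_k|}\,e^{i\zeta/m_k}$$
maps $(\C_+,\R)$ to $(D,\partial D)$. The derivative of $v_k\circ\psi_k$ has norm at most $1$. Its norm is $|z_k|$ at the point $\zeta_k=-im_k\log|z_k|\in\C_+$, and these points are bounded. Since $R_k/m_k\to0$ and $m_k\to\infty$, all the derivatives of $b_{R_k}\circ\psi_k$ tend to zero on compact sets. So a subsequence of these functions converges in $C^\infty_{loc}$ to a constant $c$. By (E1), a subsequence of $v_k\circ\psi_k$ converges to a non-constant holomorphic half-plane with boundary on $L_c$ and relatively compact image. This again contradicts \ref{liouville}.
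\fin

\subsection{The area}

For $v\in\calM_R$, the disc $w=v-b_R\alpha$ has its boundary on $L$ and the same projection to $M$ as $v$. Hence $v^*\alpha=w^*\alpha$ and $v^*\lambda=w^*\lambda+b_R\,v^*\alpha$. As $L$ is exact,
\begin{equation}\label{stokes}
\int_Dv^*\omega=\int_{\partial D}b_R\,v^*\alpha .
\end{equation}
Let $\Gamma$ be the lower half-circle $\tau\mapsto e^{-i\pi\tau}$, $\tau\in[0,1]$, which runs from $1$ to $-1$. Let $\delta>0$ be the distance between $L_0$ and $L_1$.

\begin{propo}\label{drift}
There is a constant $C'$ such that, for all $R\geq2$ and $v\in\calM_R$,
$$\int_\Gamma v^*\alpha\ \geq\ \frac{\delta^2}{2\pi}\log\frac R2-C'.$$
\end{propo}

\pf
Take $z_0=1$ and $2/R\leq r\leq1$. The endpoints of the arc $D\cap\{|z-1|=r\}$ have imaginary parts $\pm r\sqrt{1-r^2/4}$, of modulus at least $1/R$. So $v$ sends one of them to $L_0$ and the other to $L_1$, and $\ell(r)\geq\delta$. By (\ref{length}),
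$$\int_Dv^*\omega\geq\int_{2/R}^1\frac{\delta^2}{2\pi r}\,dr=\frac{\delta^2}{2\pi}\log\frac R2 .$$

Let $\Gamma_+$ be the upper half-circle, also run from $1$ to $-1$. The form $v^*\alpha$ is closed on $D$, so it has the same integral over $\Gamma$ and $\Gamma_+$. Since $b_R=0$ on $\Gamma$, formula (\ref{stokes}) gives
$$\int_\Gamma v^*\alpha-\int_Dv^*\omega=\int_{\Gamma_+}(1-b_R)\,v^*\alpha .$$
On $\Gamma_+$, the function $1-b_R$ vanishes outside two arcs of length $\arcsin(1/R)\leq\pi/(2R)$. By \ref{gradient}, $|v^*\alpha|$ is at most a fixed constant times $R$. So the right-hand side is bounded independently of $R$ and $v$.
\fin

\section{Holomorphic discs and pushes}

\subsection{Proof of \ref{push}}

Given $T$, use \ref{drift} to choose $R_0\geq2$ such that $\int_\Gamma v^*\alpha>T$ for all $v\in\calM_{R_0}$.

\medskip\noindent
$1^\circ$ {\it The Fredholm section.} Consider the Hilbert manifold of $W^{3,2}$ maps $w:(D,\partial D)\to(\cotM,L)$, and let $\calB$ be the component of the constant maps. For $(R,w)\in[0,R_0]\times\calB$ put
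$$v=w+b_R\alpha,\qquad \calS(R,w)=\partial_sv+J\partial_tv .$$
This is a smooth section of the Hilbert bundle whose fiber consists of the $W^{2,2}$ vector fields along $v$. By (E1), its zeros correspond to elements of $\calM_R$. By \ref{gradient} and (E1), its zero set $Z$ is compact.

At a zero, the linearization in $w$ is a Cauchy--Riemann operator with boundary condition $T_{v(z)}L_{b_R(z)}$. The Maslov index is $0$, because $(R,w)$ can be deformed to $(0,\mbox{constant})$. By (E2), the linearization is Fredholm of index $n$.

For $R=0$ we have $b_R=0$, so by (\ref{stokes}) the zeros are exactly the constant maps to $L$. At such a map the linearization is the standard operator $\bar\partial$ on $(\C^n,\R^n)$. Its kernel consists of the real constants and has dimension $n$, so it is onto.

\medskip\noindent
$2^\circ$ {\it A small perturbation.} Since $Z$ is compact, there are finitely many smooth sections $\sigma_1,\ldots,\sigma_m$ which span the cokernel of this linearization at every point of $Z$. Consider the solutions $(R,w,y)\in[0,R_0]\times\calB\times\R^m$ of
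$$\calS(R,w)+R\sum_jy_j\sigma_j(R,w)=0.$$
The linearization in $(w,y)$ is onto at every point of $Z\times\{0\}$, including those with $R=0$. So, near $Z\times\{0\}$, the solutions form a manifold $P$ of dimension $n+1+m$, whose boundary is given by $R\in\{0,R_0\}$.

Choose a compact neighborhood $K$ of $Z\times\{0\}$ in $P$, so small that $\int_\Gamma w^*\alpha>T$ at the points of $K$ with $R=R_0$. The map $y:P\to\R^m$ does not vanish on the topological frontier of $K$ in $P$, which is compact. By Sard's theorem we can take a regular value $y^0$ of both $y$ and $y|_{\partial P}$, as small as we like. Then
$$W=K\cap\{y=y^0\}$$
avoids this frontier, and so it is a compact $(n+1)$-manifold with boundary. The equation is unperturbed at $R=0$. Hence, for small $y^0$, the part of $\partial W$ with $R=0$ is the whole manifold $L$ of constant maps. Let $N$ be the part of $\partial W$ with $R=R_0$.

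\medskip\noindent
$3^\circ$ {\it Evaluation.} Define $e_\tau:W\to L$ by $e_\tau(R,w,y)=w(e^{-i\pi\tau})$. The map $e_0$ is smooth and is the identity on $L\subset\partial W$. Since $\partial W=L\sqcup N$, its restriction to $N$ has degree one modulo $2$. By the choice of $K$, the restriction of $e_\tau$ to $N$ is a push of size $T$.
\fin

\subsection{Proof of the main result}

\noindent\underline{Proof of \ref{main}}

By \ref{push}, Proposition \ref{loops} applies. In particular $u\neq0$. If a or b were false, \ref{group} and \ref{cocycle} would give a subgroup $H\subset\ker u$ and a finitely supported cocycle on $L_H$ which is non-zero on a loop. This contradicts \ref{loops}.
\fin

\subsection{Novikov homology}

Pushes also give the intermediate result \cite[Theorem 1.3]{Da}. Let $\Lambda=\F[G]$, and let $\Lambda_u$ be the ring of series $\sum n_ig_i$ with $u(g_i)\to+\infty$. Denote by $\widetilde L$ the universal cover of $L$ and by $F$ a primitive of $\alpha$ on it, so that $F(gx)=F(x)+u(g)$.

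\begin{theo}
The complex $\Lambda_u\otimes_\Lambda C_\bullet(\widetilde L)$ is acyclic.
\end{theo}

\pf
Take a push of size $T$. Triangulate $N$ finely and replace $e_0,e_1$ by simplicial approximations. This changes the integrals of $\alpha$ along the homotopy by an amount bounded independently of $T$. Fix an order on the vertices of $L$, and order those of $N$ so that $e_0$ is non-decreasing. Let $\widetilde N\to N$ be the pull-back of $\widetilde L\to L$ by $e_0$, and lift the homotopy to $\tilde e_\tau:\widetilde N\to\widetilde L$. For a finitely supported cochain $\xi$ on $\widetilde L$ put
$$\Psi_i(\xi)=(\tilde e_i)_*\big(\tilde e_0^{\,*}\xi\cap[\widetilde N]\big),\qquad i=0,1.$$
These are homotopic chain maps between finite free $\Lambda$-complexes. Since $e_0$ has odd degree, $\Psi_0(\xi)=\xi\cap[\widetilde L]$. By Poincar\'e duality, $\Psi_0$ has a homotopy inverse $\Theta$, which does not depend on $T$. The map $\Psi_1$ raises the level of $F$ by at least $T$ minus a constant independent of $T$.

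So $\Phi=\Psi_1\Theta$ is homotopic to the identity and, for large $T$, its matrix involves only elements $g$ with $u(g)>0$. Over $\Lambda_u$, the null-homotopic chain map $1-\Phi$ therefore has the inverse $\sum_{k\geq0}\Phi^k$. Hence the homology vanishes.
\fin

\end{document}
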